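\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\N{\mathbb N}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Second derivatives of subharmonic functions]{An elementary approach to the second derivatives of subharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-Real and Tione showed that when the pure second derivatives of a subharmonic function are measures, their negative parts are in $L^1$, and in general in no $L^p$ with $p>1$. In this note, we give short elementary proofs of both facts. An envelope and one integration by parts replace the De Philippis--Rindler theorem, and one explicit function together with Baire's theorem replaces convex integration. The first argument needs only one second derivative to be a measure, and the second excludes every superlinear gain of integrability.
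\end{abstract}

\maketitle

\section{Introduction}

We begin with an informal question:
\[
\text{How concave can a subharmonic function be in one direction?}
\]
One way of making it precise is the following.

\medskip
\noindent{\bf Problem:} Suppose that $\Delta u\ge0$ and that $\partial_{ii}u$ is a signed measure. Can $(\partial_{ii}u)_-$ charge a set of zero Lebesgue measure? If it cannot, how integrable is its density?
\medskip

An answer was given by Fern\'andez-Real and Tione \cite[Theorem 1.1]{FT}, who came to the question from the obstacle problem (see Section~\ref{sec.obst}). Our purpose is to give a simpler proof of their result, which reads as follows.

\begin{theorem}\label{thm.main}
Let $\Omega\subset\R^n$ be a nonempty open set.
\begin{enumerate}
\item[(i)] Let $u\in L^1_\loc(\Omega)$ satisfy $\Delta u\ge0$ in distributions, and suppose that $\partial_{11}u,\dots,\partial_{nn}u$ are locally finite signed measures. Then each of them has nonnegative singular part, and so $(\partial_{ii}u)_-\in L^1_\loc(\Omega)$ for every $i$.
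\item[(ii)] If $n\ge2$ and $\Omega$ is bounded, there is a Lipschitz subharmonic function $u\in W^{2,1}(\Omega)$ such that $(\partial_{ii}u)_-\notin L^p(\Omega')$ for every $i$, every $p>1$, and every nonempty open set $\Omega'\subset\Omega$.
\end{enumerate}
\end{theorem}

Some restriction on $n$ and $\Omega$ is needed in (ii). It is left implicit in \cite{FT}, where the example is built in a bounded planar domain; see Remark~\ref{rem.unb} for unbounded sets.

In \cite{FT}, part (i) is deduced from the theorem of De Philippis and Rindler on $\mathcal A$-free measures \cite{DR}, whose proof combines a blow-up at a singular point with weak-type estimates for Fourier multipliers. Arroyo-Rabasa and Aussedat \cite{AA} recently found a simpler proof for operators of constant rank, which applies here. It uses a blow-up and a quasiconvex integrand constructed from a weak-type estimate. When the whole Hessian is a measure, Alberti's rank-one theorem \cite{Alb} suffices, and this has short proofs \cite{MV,DP}. However, the mixed derivatives in (i) need not be measures \cite{CFM}. Part (ii) is obtained in \cite{FT} by convex integration along an infinite sequence of laminates, following \cite{CFM}.

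We use none of these tools. For (i), we replace $u$ by its least majorant whose second differences in the direction $e_i$ are at most $\lambda$. This majorant is still subharmonic, and the negative part of its second differences is no larger than that of $u$. An integration by parts bounds these differences in $L^2$, which leaves no room for a negative singular part. For (ii), we rescale one explicit subharmonic function so that its Hessian concentrates on a hyperplane, and apply Baire's theorem. Both arguments give a little more than Theorem~\ref{thm.main}; see Proposition~\ref{prop.one} and Theorem~\ref{thm.count}.

The ingredients have precedents. That convex envelopes of supersolutions are supersolutions goes back to Alvarez, Lasry and Lions \cite{ALL}. The bound \eqref{eq.LS} is a discrete Lewy--Stampacchia inequality \cite{LS}, and its proof is the usual value iteration of optimal stopping. Ouyang, Spector and Stockdale \cite{OSS} combine an obstacle problem, such an inequality, and an $L^2$ bound to prove a weak-type estimate for the Riesz transform. Their obstacle problem is for the fractional Laplacian, while ours acts along a single direction. Quadratic inequalities under sign constraints are exploited in \cite{GRS}, and in \cite{Cas} after a sup-convolution. Finally, Baire category is a standard way of producing irregular solutions \cite{Kir}, and concentrating sequences are used to exclude higher integrability in a related setting in \cite{AA}.

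\subsection{Notation}

Measures are locally finite, and \emph{singular} refers to Lebesgue measure. We write $\nu=\nu_+-\nu_-$ for the Jordan decomposition of a measure or a function. Inequalities between functions hold almost everywhere.

A function $u\in L^1_\loc$ is \emph{subharmonic} if $\Delta u\ge0$ in distributions. We denote by $\Gamma$ the fundamental solution, $\Delta\Gamma=\delta_0$, and by $\rho_\eps\ge0$ a radial mollifier supported in $B_\eps$. From potential theory we need only three textbook facts (see \cite{AG}): harmonic distributions are smooth; the maximum of two subharmonic functions is subharmonic; and a subharmonic $u$ satisfies $u\le u*\rho_\eps$, with equality at $x$ if $u$ is harmonic near $\overline{B_\eps(x)}$.

For $h>0$ we set
\[
L_hv(x):=\frac{v(x+he_1)+v(x-he_1)-2v(x)}{h^2},\qquad
M_hv(x):=\int_{-1}^1(1-|t|)\,v(x+the_1)\,dt .
\]
The operator $M_h$ is an average of translations, so it also acts on measures and preserves their order. Taylor's formula gives
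\begin{equation}\label{eq.taylor}
L_hv=M_h(\partial_{11}v),
\end{equation}
for smooth $v$, and hence for distributions.

\section{Absolute continuity of the negative part}

Part (i) of Theorem~\ref{thm.main} holds one direction at a time.

\begin{prop}\label{prop.one}
Let $u\in L^1_\loc(\Omega)$ be subharmonic and let $e\in\mathbb S^{n-1}$. If $\partial_{ee}u$ is a signed measure, then its singular part is nonnegative.
\end{prop}

\begin{remark}
If $D^2u$ is a measure, a countable dense set of directions $e$ shows that its singular part is positive semidefinite. This is \cite[Proposition 2.1]{FT}, obtained there from Alberti's theorem.
\end{remark}

The proof rests on two lemmas. The first one produces the envelope.

\begin{lemma}\label{lem.env}
Let $h>0$ and $\lambda\ge0$. Let $u\le w$ be functions in $L^1_\loc(\R^n)$, with $u$ subharmonic and $L_hw\le\lambda$. Then there is a subharmonic function $v$ such that $u\le v\le w$ and
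\begin{equation}\label{eq.LS}
\min\{L_hu,\lambda\}\le L_hv\le\lambda .
\end{equation}
\end{lemma}

\begin{proof}
The map
\[
Sv:=v+\frac{h^2}{2}(L_hv-\lambda)=\frac{v(\cdot+he_1)+v(\cdot-he_1)}{2}-\frac{\lambda h^2}{2}
\]
preserves order and subharmonicity, and $Sw\le w$. Put $v_0:=u$ and $v_{k+1}:=\max\{u,Sv_k\}$. By induction, $v_k$ is subharmonic and $u\le v_k\le v_{k+1}\le w$. Hence $v_k$ converges a.e.\ and in $L^1_\loc$ to a subharmonic function $v$ with
\[
u\le v\le w,\qquad v=\max\{u,Sv\}.
\]
The inequality $Sv\le v$ says that $L_hv\le\lambda$. Where $v=Sv$ we have $L_hv=\lambda$. At almost every other point $v=u$, and there $L_hv\ge L_hu$ because $v\ge u$.
\end{proof}

The second one turns an upper bound on $L_hv$ into an $L^2$ bound.

\begin{lemma}\label{lem.L2}
Let $\mu\ge0$ be a compactly supported measure on $\R^n$, $n\ge2$. Let $v$ be subharmonic in $\R^n$ and equal to $\Gamma*\mu$ outside a bounded set. If $L_hv\le\lambda$, then
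\[
\int_{\R^n}(L_hv)^2\le\lambda\,\mu(\R^n).
\]
\end{lemma}

\begin{proof}
The hypotheses pass to $v*\rho_\eps$, so by Fatou's lemma we may assume that $v$ is smooth. Then $\Delta v\ge0$ has compact support, and its integral is $\mu(\R^n)$ because $v-\Gamma*\mu$ has compact support. Let $z:=(v(\cdot+he_1)-v)/h$, so that
\[
L_hv=\frac{z-z(\cdot-he_1)}{h}=\int_0^1\partial_1z(\cdot-te_1h)\,dt .
\]
At infinity, $z=O(|x|^{1-n})$ and $\nabla z=O(|x|^{-n})$. Jensen's inequality, an integration by parts, and a translation of the variable therefore give
\[
\int(L_hv)^2\le\int|\nabla z|^2=-\int z\,\Delta z=\int L_hv\,\Delta v\le\lambda\,\mu(\R^n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.one}]
The case $n=1$ is trivial, so let $n\ge2$ and rotate so that $e=e_1$. Fix a ball $B\Subset\Omega$ and let $\mu$ be the restriction of $\Delta u$ to $B$. The difference $u-\Gamma*\mu$ is harmonic in $B$, hence smooth there. We may thus assume that $u=\Gamma*\mu$ on $\R^n$ and that $\nu:=\partial_{11}u$ is a measure in $B$. Write
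\[
\nu_-=f\,dx+\sigma,\qquad f\in L^1_\loc(B),\quad\sigma\text{ singular}.
\]
It is enough to show that $\nu\ge-f\,dx$.

Fix $\eps>0$ and let $w:=u*\rho_\eps$. Then $w$ is smooth, $w\ge u$, and $w=u$ outside a bounded set. In particular $\lambda:=\sup|\partial_{11}w|$ is finite, and $L_hw\le\lambda$ for every $h$ by \eqref{eq.taylor}. Let $v_h$ be given by Lemma~\ref{lem.env}. Since $u\le v_h\le w$, Lemma~\ref{lem.L2} applies to $v_h$. Hence, along a sequence $h\to0$,
\[
L_hv_h\rightharpoonup g\quad\text{weakly in }L^2(\R^n).
\]
At distance greater than $h$ from $\partial B$ inside $B$, \eqref{eq.taylor} gives $L_hu=M_h\nu\ge-M_h\nu_-$. As $M_h\nu_-\ge0$ and $\lambda\ge0$, it follows from \eqref{eq.LS} that, on this set and as measures,
\[
L_hv_h\ge-(L_hu)_-\ge-M_h\nu_- .
\]
In the limit, $g\,dx\ge-f\,dx-\sigma$ in $B$. But $\sigma$ is carried by a Lebesgue null set, so
\begin{equation}\label{eq.gf}
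g\ge-f\quad\text{a.e.\ in }B .
\end{equation}

Now take $0\le\psi\in C_c^\infty(B)$. Since $0\le v_h-u\le w-u$,
\[
\int(L_hv_h-L_hu)\,\psi=\int(v_h-u)\,L_h\psi\le\|w-u\|_{L^1}\|\partial_{11}\psi\|_{L^\infty}.
\]
Letting $h\to0$ and using \eqref{eq.gf}, we arrive at
\[
-\int f\psi\,dx-\int\psi\,d\nu\le\|u*\rho_\eps-u\|_{L^1}\|\partial_{11}\psi\|_{L^\infty}.
\]
The left-hand side does not depend on $\eps$, and the right-hand side tends to $0$ as $\eps\to0$. Thus $\nu\ge-f\,dx$.
\end{proof}

\section{Counterexample to higher integrability}

We now show that nothing beyond $L^1$ can be expected.

\begin{theorem}\label{thm.count}
Let $n\ge2$, and let $\Phi:[0,\infty)\to[0,\infty)$ be continuous, with $\Phi(t)/t\to\infty$ as $t\to\infty$. There is a Lipschitz subharmonic function $u\in C^1(\R^n)\cap W^{2,1}_\loc(\R^n)$ such that
\[
\int_B\Phi\big((\partial_{ii}u)_-\big)\,dx=\infty\qquad\text{for every ball $B$ and every $i$.}
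\]
\end{theorem}

We work in the Banach space of functions $u\in C^1(\R^n)\cap W^{2,1}_\loc(\R^n)$ for which
\[
\|u\|:=|u(0)|+\sup_{\R^n}|\nabla u|+\sup_{y\in\R^n}\int_{B_1(y)}|D^2u|<\infty .
\]
Its subharmonic elements form a closed convex cone $X$, which is therefore a complete metric space.

\subsection{A concentrating sequence}

The whole construction is contained in the next lemma.

\begin{lemma}\label{lem.seq}
For every ball $B$ and every index $i$, there are a bounded sequence $(w_k)$ in $X$ and measurable sets $E_k\subset B$ such that
\[
\partial_{ii}w_k\le-\frac k2\quad\text{in }E_k,\qquad k|E_k|\to c\in(0,\infty).
\]
\end{lemma}

\begin{proof}
We may assume that $i=1$ and that $B$ is centered at the origin. Choose $a\in C_c^\infty(\R)$ with $a=1$ on $[-1,1]$, and set
\[
W(s,t):=A\sqrt{1+t^2}+a(t)\cos s,\qquad w_k(x):=\frac1k\,W(kx_1,kx_2).
\]
We fix $A$ so large that
\[
\Delta W=A(1+t^2)^{-3/2}+\big(a''(t)-a(t)\big)\cos s\ge0 .
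\]
Since $|\nabla W|\le C$ and $|D^2W|\le C(1+t^2)^{-3/2}$, we have $|w_k(0)|+|\nabla w_k|\le C$ and
\[
\int_{B_1(y)}|D^2w_k|\le C\int_\R\frac{k\,dx_2}{(1+k^2x_2^2)^{3/2}}=2C .
\]
So $(w_k)$ is bounded in $X$. On the set
\[
E_k:=\{x\in B:\ |x_2|<1/k,\ \cos(kx_1)>1/2\}
\]
we have $\partial_{11}w_k=-k\cos(kx_1)\le-k/2$. Finally, the condition $\cos(kx_1)>1/2$ holds on one third of each period, so $k|E_k|\to\frac23\mathcal H^{n-1}(B\cap\{x_2=0\})$.
\end{proof}

\subsection{The category argument}

It remains to observe that small multiples of $w_k$ can be added to any element of $X$.

\begin{proof}[Proof of Theorem~\ref{thm.count}]
Fix an index $i$, a ball $B$ with rational center and radius, and $m\in\N$. By Fatou's lemma, the set
\[
F:=\Big\{u\in X:\ \int_B\Phi\big((\partial_{ii}u)_-\big)\le m\Big\}
\]
is closed. Suppose that it has an interior point $u$ in $X$, and take $w_k$, $E_k$ from Lemma~\ref{lem.seq}. Then there is $\eps>0$ such that $u_k:=u+\eps w_k\in F$ for all $k$. On $E_k$,
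\[
\frac{\eps k}{2}\le\partial_{ii}u-\partial_{ii}u_k\le|\partial_{ii}u|+(\partial_{ii}u_k)_- .
\]
Given $\eta>0$, there is $C_\eta$ such that $t\le C_\eta+\eta\,\Phi(t)$ for all $t\ge0$. Integrating over $E_k$, we get
\[
\frac{\eps}{2}\,k|E_k|\le\int_{E_k}|\partial_{ii}u|+C_\eta|E_k|+\eta m .
\]
Since $|E_k|\to0$, this yields $\eps c/2\le\eta m$, which is false for small $\eta$.

Hence the countably many sets $F$ are closed and have empty interior. By Baire's theorem, some $u\in X$ belongs to none of them, and this $u$ has the required property.
\end{proof}

We can now put the two parts together.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Part (i) is Proposition~\ref{prop.one} with $e=e_1,\dots,e_n$. For (ii), restrict to $\Omega$ the function given by Theorem~\ref{thm.count} with $\Phi(t)=t\log(1+t)$, and note that $\Phi(t)\le C_p(1+t^p)$ for every $p>1$.
\end{proof}

\begin{remark}\label{rem.unb}
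No example exists if $n=1$, where $u''\ge0$. None exists if $\Omega=\R^n$ either, since a subharmonic $u\in W^{2,1}(\R^n)$ has $\int\Delta u=0$, so it is harmonic and hence zero. On the other hand, let $n\ge2$ and let $\Omega$ be possibly unbounded, with $x_0\notin\overline\Omega$. Take $u$ as in the last proof, and $0\le\zeta\in C_c^\infty(\Omega)$ equal to $1$ on a ball. Then $\Delta(\zeta u)$ is bounded below and $\Delta|x|^{-n-1}=3(n+1)|x|^{-n-3}$. So, for $A$ large, $\zeta u+A|x-x_0|^{-n-1}$ is a Lipschitz subharmonic function in $W^{2,1}(\Omega)$, and the negative parts of its pure second derivatives lie in no $L^p(\Omega)$ with $p>1$.
\end{remark}

\section{A consequence for the obstacle problem}
\label{sec.obst}

Given $\phi\in W^{1,2}(B_1)$, we say that $u$ solves the obstacle problem with obstacle $\phi$ if it minimizes $\int_{B_1}|\nabla v|^2$ among the functions $v\ge\phi$ with the same boundary values as $u$. The question that motivated \cite{FT} is whether such solutions are more regular from above than from below. Arguing as in \cite[Section 4]{FT}, we obtain the following refinement of the answer given there.

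\begin{prop}
If $u$ solves an obstacle problem and $\partial_{ee}u$ is a measure for some direction $e$, then $(\partial_{ee}u)_+\in L^1_\loc(B_1)$. Conversely, let $n\ge2$ and let $\Phi$ be as in Theorem~\ref{thm.count}. Then there is a solution $u\in W^{2,1}(B_1)$, with obstacle in $C^1(\overline{B_1})$, such that no $\Phi((\partial_{ii}u)_+)$ is integrable on any ball.
\end{prop}

\begin{proof}
Solutions are superharmonic, so Proposition~\ref{prop.one} applies to $-u$. For the second claim, let $-\phi$ be the function of Theorem~\ref{thm.count}. Since $\phi$ is superharmonic, $\int_{B_1}\nabla\phi\cdot\nabla(v-\phi)\ge0$ whenever $0\le v-\phi\in W^{1,2}_0(B_1)$. Therefore $u=\phi$ solves the problem with obstacle $\phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb} G. Alberti, \emph{Rank one property for derivatives of functions with bounded variation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{123} (1993), 239--274.

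\bibitem{ALL} O. Alvarez, J.-M. Lasry, P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. \textbf{76} (1997), 265--288.

\bibitem{AG} D. H. Armitage, S. J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.

\bibitem{AA} A. Arroyo-Rabasa, A. Aussedat, \emph{Quantified rigidity of $\mathcal A$-free Young measure concentrations}, arXiv:2606.16762 (2026).

\bibitem{Cas} G. Cassese, \emph{Rank-one convex Hessians and the extension problem}, arXiv:2611.39875 (2026).

\bibitem{CFM} S. Conti, D. Faraco, F. Maggi, \emph{A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions}, Arch. Ration. Mech. Anal. \textbf{175} (2005), 287--300.

\bibitem{DP} G. De Philippis, A. Pigati, \emph{Michael--Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds}, arXiv:2601.10647 (2026).

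\bibitem{DR} G. De Philippis, F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016), 1017--1039.

\bibitem{FT} X. Fern\'andez-Real, R. Tione, \emph{Improved regularity of second derivatives for subharmonic functions}, Proc. Amer. Math. Soc. (2023), doi:10.1090/proc/16490. Numbering refers to arXiv:2110.02602.

\bibitem{GRS} A. Guerra, B. Rai\c{t}\u{a}, M. Schrecker, \emph{Compensation phenomena for concentration effects via nonlinear elliptic estimates}, Ars Inven. Anal. (2024).

\bibitem{Kir} B. Kirchheim, \emph{Rigidity and Geometry of Microstructures}, Habilitation thesis, Universit\"at Leipzig, 2003.

\bibitem{LS} H. Lewy, G. Stampacchia, \emph{On the smoothness of superharmonics which solve a minimum problem}, J. Analyse Math. \textbf{23} (1970), 227--236.

\bibitem{MV} A. Massaccesi, D. Vittone, \emph{An elementary proof of the rank-one theorem for BV functions}, J. Eur. Math. Soc. \textbf{21} (2019), 3255--3258.

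\bibitem{OSS} Y. Ouyang, D. Spector, C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068 (2026).

\end{thebibliography}

\end{document}
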